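# Counting trajectories in a shrinking ball: a short proof of Prizzi's dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prizzi proved an explicit bound for the Hausdorff dimension of compact invariant sets of subcritical reaction–diffusion equations on arbitrary open subsets of $\mathbb R^3$. We give a short proof of that bound, which also covers the box dimension. We follow finitely many trajectories and count, with a smooth weight, the largest number that fit in one shrinking ball. The second-derivative test at the best centre replaces the whole volume-contraction method. No linearized evolution, differentiability of the semiflow, or abstract dimension theorem is used.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^3$ be any open set. Put $H=L^2(\Omega)$, with norm $\|\cdot\|$, and $V=H^1_0(\Omega)$, with $\|w\|_V^2=\|\nabla w\|^2+\|w\|^2$. Consider
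$$u_t-\Delta u+\beta(x)u=f(x,u),\qquad u|_{\partial\Omega}=0. \tag{1}$$
Write $L^p_{\rm u}$ for the functions whose $L^p$ norms on unit cubes are uniformly bounded. The hypotheses are those of Prizzi [P].

**(H1)** $\beta\in L^\sigma_{\rm u}$ with $\sigma>3/2$, and the form $a(w)=\int(|\nabla w|^2+\beta w^2)$ satisfies $a(w)\ge\lambda_1\|w\|^2$ on $V$, with $\lambda_1>0$.

**(H2)** $f$ is measurable in $x$ and $C^2$ in $u$. Moreover $f(\cdot,0)\in L^q$ with $6/5<q\le2$, $f_u(\cdot,0)\in L^\sigma_{\rm u}$, and $|f_{uu}(x,u)|\le C(1+|u|^\gamma)$ with $2\le\gamma<3$.

**(H3)** For each $\varepsilon>0$ there is $0\le U_\varepsilon\in L^\ell$, with $3/2<\ell<\infty$, such that $f_u(\cdot,0)\le U_\varepsilon+\varepsilon$.

Applying the Hölder and Sobolev inequalities on unit cubes and summing gives
$$\int|g|w^2\le c\,\|g\|_{L^p_{\rm u}}\|w\|_V^{3/p}\|w\|^{2-3/p}\qquad(p>3/2). \tag{2}$$
Together with (H1), this gives $a(w)\ge\lambda_0\|w\|_V^2$ for some $\lambda_0>0$. Let $A$ be the self-adjoint operator of $a$.

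Equation (1) generates a local semiflow $\pi$ on $V$. Its trajectories are continuous in $V$ and $C^1$ in $V'$. Let $\mathcal I\subset V$ be nonempty, compact and invariant, meaning that $\pi(t,\mathcal I)=\mathcal I$ for $t\ge0$. Put $R_p=\max_{u\in\mathcal I}\|u\|_p$.

Fix $0<\delta<1$ and set
$$\lambda=\frac{(1-\delta)\lambda_1}{2},\qquad \theta=\frac{\gamma+1}{4},\qquad a_\delta(w)=(1-\delta)a(w)-\int f_u(x,0)w^2 .$$
By (2), $a_\delta$ is closed and bounded below. Let $A_\delta$ be its operator, $\mu_1$ the bottom of its spectrum, and $N$ the number of its eigenvalues $\mu_j$ below $\lambda$, counted with multiplicity.

The bound is expressed through the constants of the **Lieb–Thirring inequality** [LT]. For $3/2\le p\le5/2$ there is $K_p$ such that all $L^2$-orthonormal $e_1,\dots,e_m\in H^1(\mathbb R^3)$ satisfy
$$\|\rho\|_{p/(p-1)}\le(K_pE)^{3/(2p)},\qquad\text{where }\ \rho=\sum e_j^2,\quad E=\sum\|\nabla e_j\|^2 . \tag{3}$$
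The appendix recalls a short proof. Fix any admissible constants $K_p$. Prizzi's constant is
$$D=\frac52\Big(\frac{6}{5\delta\lambda_0}\Big)^{3/2}\big(CR_{5/2}K_{5/2}\big)^{5/2}+(1-\theta)\Big(\frac{2\theta}{\delta\lambda_0}\Big)^{\frac\theta{1-\theta}}\big(CR_6^{\gamma+1}K_{6/(\gamma+1)}\big)^{\frac1{1-\theta}} .$$
Our proof produces the constant
$$D_*=\sup_{E\ge0}\big(b_1E^{3/5}+b_2E^\theta-\delta\lambda_0E\big),\qquad b_1=CR_{5/2}K_{5/2}^{3/5},\quad b_2=\frac{CR_6^{\gamma+1}K_{6/(\gamma+1)}^{\theta}}{\gamma+1}.$$
We write $\dim_H$ for Hausdorff dimension and $\dim_B$ for upper box dimension.

**Theorem.** *Assume (H1)–(H3). Then $N<\infty$, $D_*\le D$, and in $L^2(\Omega)$*
$$\dim_H\mathcal I\le\dim_B\mathcal I\le\frac1\lambda\Big(\sum_{j=1}^N(\lambda-\mu_j)+D_*\Big). \tag{4}$$
*In particular, both dimensions are at most $d_2:=\big(N(\lambda-\mu_1)+D\big)/\lambda$. Each has the same value in $H^1_0(\Omega)$ as in $L^2(\Omega)$.*

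### Previous results

Prizzi's main theorem [P, Theorem 4.8 and Remark 4.10] states that $\dim_H\mathcal I\le d$, in both metrics, for every integer $d>\max\{N,d_2\}$. It is contained in the theorem above. Earlier, Arrieta, Moya and Rodríguez-Bernal [AMR] treated sign-changing potentials under structural assumptions on $f$ and an $L^\infty$ bound.

Prizzi uses the volume-contraction method of Douady–Oesterlé [DO] and Constantin–Foias–Temam (see [T, Chapter V]). Hunt [Hu] in finite dimensions, and Chepyzhov–Ilyin [CI] in Hilbert space, showed that this method gives the same bounds for box dimension. The passage to box dimension is therefore not the main novelty here.

The other standard approach uses squeezing or smoothing of differences of solutions, and goes back to Mallet-Paret and Ladyzhenskaya. It proves finiteness without differentiability. However, its bounds are expressed through covering numbers, and it is not known to give $d_2$. See [Z] for a survey of both methods and [PPZ] for a recent example of the gap between them. To my knowledge, volume contraction has been the only route to Prizzi's bound.

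### What is new

The new ingredient is the counting lemma of Section 2. Its proof uses only calculus and the diagonalization of a symmetric matrix. It removes four parts of the earlier proof:

1. the construction of the nonautonomous linearized evolution, and the time regularity this needs;
2. the uniform differentiability of the semiflow;
3. exterior products and Liouville's formula;
4. the theorem that volume contraction bounds dimension.

We keep Prizzi's splitting of the form using $a_\delta$, and his use of (3). We also obtain $N<\infty$ directly from (3), which removes his compact-perturbation lemmas and Weyl's theorem.

Maximizing a weighted mass over centres at a shrinking scale is analogous to Huisken's monotonicity formula [H] and the Colding–Minicozzi entropy [CM]. The fact that a maximum of a kernel density is a weighted mean is familiar from the mean-shift method [FH]. No result from these three papers is used.

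## 2. The counting lemma

**Lemma.** *Let $V$ be a linear subspace of a real Hilbert space $H$. Let $X\subset V$ be nonempty and precompact in $H$, with convex hull $Y$. Let $\mathcal U$ be a family of curves $u:(-\infty,0]\to X$ such that $X=\{u(0):u\in\mathcal U\}$ and $\|u-v\|^2$ is locally absolutely continuous for all $u,v\in\mathcal U$.*

*Suppose there are $r_0,\lambda>0$, $B\ge0$, and quadratic forms $Q_y$ on $V$, indexed by $y\in Y$, with the following properties.*

**(a)** *For $u,v\in\mathcal U$ and almost every $t$,*
$$\tfrac12\tfrac{d}{dt}\|u-v\|^2\le-Q_y(u-v)$$
*for all $y\in Y$ within distance $r_0$ of both $u(t)$ and $v(t)$.*

**(b)** *For $y\in Y$ and every finite $H$-orthonormal family $(e_j)$ in $V$,*
$$\sum_j\big(Q_y(e_j)-\lambda\big)\ge-B .$$

*Then $\dim_BX\le B/\lambda$.*

**Proof.** Fix an integer $k\ge2$ so large that $\nu:=\lambda-B/(2k)>0$. Given $0<\varepsilon<r_0$, put $r(t)=\varepsilon e^{-\nu t}$, and define $T>0$ by $r(-T)=r_0$.

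Take $u_1,\dots,u_n\in\mathcal U$ whose values at time $0$ are pairwise at least $2\varepsilon$ apart. For $-T\le t\le0$ define
$$\Phi(t,y)=\sum_{i=1}^n\Big(1-\frac{\|u_i(t)-y\|^2}{r(t)^2}\Big)_+^{k+1},\qquad M(t)=\sup_{y\in H}\Phi(t,y).$$
By separation, $M(0)=1$. Cover $X$ by $n_0$ balls of radius $r_0/2$. One of them contains $u_i(-T)$ for at least $n/n_0$ indices, so $M(-T)\ge(3/4)^{k+1}n/n_0$.

We claim that $M$ is absolutely continuous and that
$$M'\ge-(1+1/k)BM\quad\text{almost everywhere.} \tag{5}$$
Granting this, integration over $[-T,0]$ gives
$$n\le(4/3)^{k+1}\,n_0\,(r_0/\varepsilon)^{(1+1/k)B/\nu}.$$
The balls of radius $2\varepsilon$ around a maximal $2\varepsilon$-separated set cover $X$. Hence $\dim_BX\le(1+1/k)B/\nu$, and letting $k\to\infty$ proves the lemma. It remains to prove the claim.

*The maximum.* Nearest-point projection onto the convex hull of the $u_i(t)$ does not increase the distance to any $u_i(t)$. So the supremum is attained at a point $y_\alpha(t)=\sum\alpha_ju_j(t)$, where $\alpha$ is a probability vector. For any quadratic form $Q$, expansion gives
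$$Q(u_i-y_\alpha)=\sum_j\alpha_jQ(u_i-u_j)-\frac12\sum_{j,l}\alpha_j\alpha_lQ(u_j-u_l). \tag{6}$$
Taking $Q=\|\cdot\|^2$ shows that $\Phi(t,y_\alpha(t))$ is a locally Lipschitz function of the numbers $\|u_i-u_j\|^2/r^2$, uniformly in $\alpha$. Thus $M$ is absolutely continuous.

Fix a time $t\in(-T,0)$ at which $M$ and all $\|u_i-u_j\|^2$ are differentiable and (a) holds for all pairs. Let $y$ maximize $\Phi(t,\cdot)$, and put
$$z_i=\frac{u_i(t)-y}{r(t)},\qquad \omega_i=(1-\|z_i\|^2)_+^k,\qquad \tau=\sum\omega_i\|z_i\|^2 .$$
Note that $\sum\omega_i=M+\tau>0$.

*Derivatives in $y$.* The first and second derivative tests give
$$\sum\omega_iz_i=0,\qquad 2k\sum(1-\|z_i\|^2)_+^{k-1}\langle z_i,h\rangle^2\le\Big(\sum\omega_i\Big)\|h\|^2\quad(h\in H).$$
In particular,
$$\sum\omega_i\langle z_i,h\rangle^2\le\frac{M+\tau}{2k}\|h\|^2 .$$
Diagonalize the form on the left in an orthonormal basis $(e_j)$ of $\operatorname{span}\{z_i\}\subset V$. Its eigenvalues $c_j$ lie in $[0,(M+\tau)/(2k)]$. Applying (b) to those $e_j$ with $Q_y(e_j)<\lambda$, we obtain
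$$\sum_i\omega_iQ_y(z_i)-\lambda\tau=\sum_jc_j\big(Q_y(e_j)-\lambda\big)\ge-\frac{B}{2k}(M+\tau).$$
By the choice of $\nu$, this says
$$\sum\omega_iQ_y(z_i)-\nu\tau\ge-\frac B{2k}M. \tag{7}$$

*The derivative in $t$.* Freeze the weights $\omega_i$ and take $\alpha_i=\omega_i/\sum_j\omega_j$. Since $\sum\omega_iz_i=0$, we have $y_\alpha(t)=y$. Averaging (6) gives the variance identity
$$\sum_i\alpha_iQ(u_i-y_\alpha)=\frac12\sum_{i,j}\alpha_i\alpha_jQ(u_i-u_j).$$
Every $u_i(t)$ with $\alpha_i>0$ lies within $r_0$ of $y$. So (a), together with this identity for $Q=\|\cdot\|^2$ and for $Q=Q_y$, gives
$$\frac12\frac d{dt}\sum\omega_i\|u_i-y_\alpha\|^2\le-r^2\sum\omega_iQ_y(z_i).$$
The function $s\mapsto M(s)-\Phi(s,y_\alpha(s))$ is nonnegative and vanishes at $s=t$, so its derivative there is zero. Using $r'=-\nu r$, we conclude that
$$M'=-(k+1)\sum\omega_i\frac d{dt}\frac{\|u_i-y_\alpha\|^2}{r^2}\ge2(k+1)\Big(\sum\omega_iQ_y(z_i)-\nu\tau\Big).$$
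With (7), this is (5). ∎

## 3. Proof of the dimension bound

Take $X=\mathcal I$, and let $\mathcal U$ be the family of solutions $(-\infty,0]\to\mathcal I$. By invariance, every point of $\mathcal I$ is the endpoint of such a solution. By convexity of norms, $\|y\|_p\le R_p$ on $Y=\operatorname{conv}\mathcal I$.

For $0<\eta<\delta\lambda_0$ define
$$Q_y(w)=a(w)-\int f_u(x,y)w^2-\eta\|w\|_V^2 .$$

**Step 1: condition (a).** The difference $w=u-v$ of two solutions satisfies
$$\frac12\frac d{dt}\|w\|^2=-a(w)+\int_0^1\!\!\int_\Omega f_u(x,v+sw)\,w^2\,dx\,ds .$$
If $u$ and $v$ lie within $r_0$ of $y$, then so does $\xi=v+sw\in Y$. By (H2),
$$|f_u(x,\xi)-f_u(x,y)|\le C(1+|\xi|^\gamma+|y|^\gamma)|\xi-y|.$$
Hölder's inequality therefore gives
$$\int|f_u(x,\xi)-f_u(x,y)|\,w^2\le C\|\xi-y\|\,\|w\|_4^2+2CR_6^\gamma\,\|\xi-y\|_{6/(4-\gamma)}\|w\|_6^2 .$$
Here $\|\xi-y\|\le r_0$, $\|\xi-y\|_6\le2R_6$, and $2<6/(4-\gamma)<6$. By interpolation and Sobolev's inequality, the right side is at most $\eta\|w\|_V^2$ once $r_0$ is small, uniformly in $\xi,y$. This proves (a).

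**Step 2: the spectrum below $\lambda$.** Put $W=(f_u(\cdot,0)-\lambda/4)_+$. By (H3) with $\varepsilon=\lambda/8$, we have $W\le U_\varepsilon\mathbf 1_{\{U_\varepsilon>\varepsilon\}}$. Hence $W\in L^p$ for some $p\in(3/2,5/2]$, for example $p=\min\{\ell,5/2\}$.

Since $a(w)\ge\frac34\lambda_1\|w\|^2+\frac14\lambda_0\|\nabla w\|^2$, inequality (3) gives, for orthonormal $e_1,\dots,e_m\in V$,
$$\sum_{j=1}^m\big(a_\delta(e_j)-\lambda\big)\ge\frac{\lambda m}4+\frac{(1-\delta)\lambda_0}4E-\int W\rho\ge\frac{\lambda m}4-G, \tag{8}$$
where
$$G=\sup_{E\ge0}\Big(\|W\|_p(K_pE)^{3/(2p)}-\frac{(1-\delta)\lambda_0}4E\Big)<\infty .$$
If the $e_j$ lie in the spectral subspace of $A_\delta$ for $(-\infty,\lambda]$, the left side of (8) is nonpositive. That subspace therefore has dimension at most $4G/\lambda$. In particular, the spectrum below $\lambda$ consists of $N<\infty$ eigenvalues.

Let $\psi_1,\dots,\psi_N$ be corresponding orthonormal eigenfunctions. The spectral theorem gives
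$$a_\delta(w)-\lambda\|w\|^2\ge-\sum_{l=1}^N(\lambda-\mu_l)\langle w,\psi_l\rangle^2 .$$
By Bessel's inequality, every finite orthonormal family in $V$ then satisfies
$$\sum_j\big(a_\delta(e_j)-\lambda\big)\ge-\sum_{l=1}^N(\lambda-\mu_l). \tag{9}$$

**Step 3: condition (b).** By (H2),
$$Q_y(w)\ge a_\delta(w)+(\delta\lambda_0-\eta)\|\nabla w\|^2-C\int\Big(|y|+\frac{|y|^{\gamma+1}}{\gamma+1}\Big)w^2 .$$
Sum this over an orthonormal family. By Hölder's inequality and (3), with $p=5/2$ and $p=6/(\gamma+1)$,
$$C\int\Big(|y|+\frac{|y|^{\gamma+1}}{\gamma+1}\Big)\rho\le b_1E^{3/5}+b_2E^\theta .$$
With (9), this proves (b) for
$$B=\sum_{l=1}^N(\lambda-\mu_l)+\sup_{E\ge0}\big(b_1E^{3/5}+b_2E^\theta-(\delta\lambda_0-\eta)E\big).$$
The supremum is a finite convex function of $\eta\in(-\infty,\delta\lambda_0)$, so it tends to $D_*$ as $\eta\to0$. The lemma now gives (4). ∎

## 4. The remaining assertions

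### Comparison with Prizzi's constant

The constant $D$ contains $K_p$ where (3) naturally produces $K_p^{3/(2p)}$. We check that $D_*\le D$ for all admissible $K_p$, including those less than $1$.

Testing (3) on the single function $\pi^{-3/4}e^{-|x|^2/2}$ gives
$$K_p\ge\frac2{3\pi}\Big(1-\frac1p\Big)^{p-1}.$$
The right side decreases in $p$. Hence $K_{5/2}>0.09$, and $K_p\ge1/(3\pi)>0.1$ for $p\le2$.

For $0<s<1$,
$$\sup_{E\ge0}(bE^s-\kappa E)=(1-s)(s/\kappa)^{s/(1-s)}b^{1/(1-s)}.$$
Use this with $\kappa=\frac34\delta\lambda_0$ for the $b_1$ term of $D_*$, and with $\kappa=\frac14\delta\lambda_0$ for the $b_2$ term. The two resulting quantities are the two summands of $D$, multiplied respectively by
$$\frac{\frac4{25}(2/3)^{3/2}}{K_{5/2}}<1\qquad\text{and}\qquad\frac{\big(2^\theta/(4\theta)\big)^{1/(1-\theta)}}{K_{6/(\gamma+1)}}\le\frac{8/81}{K_{6/(\gamma+1)}}<1 .$$
For the second factor we used $3/4\le\theta<1$, which gives $2^\theta/(4\theta)\le2^{3/4}/3<1$ and $1/(1-\theta)\ge4$. Thus $D_*\le D$.

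### The $H^1_0$ metric

This is the standard smoothing argument, also used in [P]. The difference $w=u-v$ of two solutions in $\mathcal I$ satisfies $w'+Aw=gw$, where
$$|g|\le|f_u(\cdot,0)|+c\,(1+|u|^{\gamma+1}+|v|^{\gamma+1}).$$
So $g$ is uniformly bounded in $L^p_{\rm u}$ for $p=\min\{\sigma,6/(\gamma+1)\}>3/2$. Put $\vartheta=3/(2p)<1$. By Cauchy–Schwarz and (2),
$$\Big|\int gwh\Big|\le c\,\|w\|_V\|h\|_V^\vartheta\|h\|^{1-\vartheta}.$$
Take $h=A^{1/2}e^{-tA}\phi$ with $\|\phi\|=1$, so that $\|h\|\le t^{-1/2}$ and $\|h\|_V\le c/t$. By duality,
$$\|e^{-tA}(gw)\|_V\le c\,t^{-(1+\vartheta)/2}\|w\|_V.$$
By Duhamel's formula, the finite number $S=\sup_{0<t\le t_0}t^{1/2}\|w(t)\|_V$ satisfies
$$S\le c\|w(0)\|+c\,t_0^{(1-\vartheta)/2}S .$$
For small $t_0$, it follows that $\pi(t_0,\cdot)$ is a Lipschitz map from $(\mathcal I,\|\cdot\|)$ onto $(\mathcal I,\|\cdot\|_V)$. The identity is Lipschitz in the other direction. Lipschitz maps increase neither dimension, so the theorem is proved. ∎

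## 5. Two by-products

Neither of these is needed for the theorem.

**Explicit bounds without boundary regularity.** Applying (8) to $\psi_1,\dots,\psi_N$ gives $\sum(\lambda-\mu_l)\le G$. Hence, on every open set $\Omega$,
$$N\le4G/\lambda,\qquad \dim_B\mathcal I\le(G+D_*)/\lambda. \tag{10}$$
The estimate of $N$ in [P, Section 5] assumes a uniformly $C^2$ boundary.

In the dissipative case of [P, Section 6], one has $f(x,s)s\le h(x)|s|$ with $0\le h\in L^q$ and $3/2<q\le2$. Taylor's formula for $f(x,s)-f(x,-s)$ gives $f_u(x,0)\le h(x)/s+Cs$ for $0<s\le1$. So (H3) holds, and $W\le\max\{1,4C/\lambda\}\,h$.

The radii $R_p$ are bounded by the usual comparison argument. Let $\psi=A^{-1}h\ge0$. Testing the equation for $u-\psi$ with $(u-\psi)_+$ gives
$$\tfrac12\tfrac d{dt}\|(u-\psi)_+\|^2\le-\lambda_1\|(u-\psi)_+\|^2 .$$
Along a bounded backward trajectory this forces $u\le\psi$, and likewise $u\ge-\psi$. Thus $R_p\le\|\psi\|_p\le c\|h\|_q/\lambda_0$ for $2\le p\le6$, where $c$ is a product of two Sobolev constants. The bound (10) is then explicit in the data.

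**Nonsmooth equations.** Pražák, Priyasad and Zelina [PPZ] consider
$$u_t-\kappa\Delta u+\Gamma(u)\ni f(u)$$
with Dirichlet conditions on a smooth bounded domain $\Omega\subset\mathbb R^d$. Here $\Gamma$ is a coercive maximal monotone graph, and $f$ is bounded with $f'\le L$. They construct a global attractor $\mathcal A\subset H^1_0$, compact in $L^2$, and show that differences of solutions satisfy
$$\tfrac12\tfrac d{dt}\|w\|^2\le-Q(w),\qquad Q(w)=\kappa\|\nabla w\|^2-L\|w\|^2 .$$
Their dimension bound has order $L^d\log^2L$. They leave open the gap to the order $L^{d/2}$, which is sharp for smooth equations.

The lemma closes this gap. The Li–Yau inequality [LY] states that $L^2$-orthonormal $e_1,\dots,e_m\in H^1_0(\Omega)$ satisfy $\sum\|\nabla e_j\|^2\ge c_d|\Omega|^{-2/d}m^{1+2/d}$, with $c_d>0$ depending only on $d$. Put $m_*=|\Omega|\big(L/(c_d\kappa)\big)^{d/2}$. By convexity in $m$,
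$$\sum_{j=1}^m Q(e_j)\ge Lm\big((m/m_*)^{2/d}-1\big)\ge\frac{2L}d(m-m_*).$$
The lemma, with $Q_y=Q$ for all $y$, gives
$$\dim_B\mathcal A\le|\Omega|\Big(\frac{L}{c_d\kappa}\Big)^{d/2}.$$

## Appendix: proof of (3)

For $p=5/2$ we recall Rumin's argument [R]. Let $P_s$ be the Fourier projection onto $\{|\xi|^2\le s\}$. Bessel's inequality gives $\sum_j|P_se_j(x)|^2\le s^{3/2}/(6\pi^2)$. By Plancherel's theorem and the triangle inequality in $\mathbb R^m$,
$$E=\int_{\mathbb R^3}\!\int_0^\infty\sum_j|(1-P_s)e_j|^2\,ds\,dx\ge\int_{\mathbb R^3}\!\int_0^\infty\Big(\sqrt\rho-\frac{s^{3/4}}{\sqrt6\,\pi}\Big)_+^2ds\,dx=\frac9{35}(6\pi^2)^{2/3}\int\rho^{5/3}.$$
For $p=3/2$, Sobolev's inequality gives $\|\rho\|_3\le\sum\|e_j\|_6^2\le cE$. The intermediate cases follow by Hölder's inequality. ∎
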